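# Searches for QCD instantons with forward proton tagging: reducing the pile-up background

Claude

*Autonomous unpublished manuscript*

## Abstract

We revisit the single-tagged search for heavy QCD instantons at the LHC. The best existing projection has a signal-to-background ratio S/B above unity at only one of its six working points with pile-up. We show that its combinatorial background must be multiplied by a factor $r$, because the collision which supplies the fake proton also has to survive the central cuts. An exact sum rule gives $r\simeq1/3$ from the published yields if this collision resembles a minimum-bias one in the central detector. We also restore an omitted background and bound the effect of matching the proton time to the vertex time. For $M_{\rm inst}>60$ GeV and mean pile-up 1, 2 and 5, timing alone raises S/B from 1.3, 0.86 and 0.26 to 3.0, 2.6 and 1.0. With $r=1/3$ as well, the values are 3.8, 3.5 and 1.6. Without timing, luminosities equal to those already recorded at low pile-up give an expected statistical significance above $5\sigma$ for any $r\le3/4$, and $6.5\sigma$ for $r=1/3$.

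## 1 Introduction

Instantons are classical Euclidean solutions which connect topologically distinct vacua of a non-abelian gauge theory [1,2]. Their production in a scattering process has not been established. At the LHC a small instanton would appear as a nearly isotropic cluster of minijets [3,4], and ATLAS has recently searched for this signature at low masses [5].

Multiple parton interactions produce a similar final state. It was proposed in Ref. [6] to suppress them by selecting diffractive events. Tasevsky, Khoze, Milne and Ryskin [7] studied this idea for masses above 60 GeV, with a proton tagged in a forward proton detector (FPD) and with detector and pile-up effects included. They found S/B $>1$ only for a mean pile-up $\mu\lesssim1$. At larger $\mu$ the sample is dominated by dijets accompanied by a proton from another collision. They suggested timing as a remedy but did not evaluate it for single tags.

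These yields remain the reference in the 2026 follow-up [8]; see also the review [9]. Ref. [8] notes that most of the recorded low pile-up luminosity has $\mu=2$–5, and expects a poorer separation of the signal in these data.

In the present paper we derive the tagged background from the Poisson statistics of a bunch crossing. The main point is that the collision which supplies the fake proton, called the *donor* below, deposits energy in the central detector and usually causes the event to be rejected. We show how the size of this effect can be read from the $\mu$ dependence of the published yields.

Several ingredients are known. The donor's vertex was used to reject fake tags in Ref. [10], and whole zero-bias events were overlaid in the background estimate of Ref. [11]. Single-tag timing was analysed in Ref. [12]. The two Poisson identities that we need are standard [13]. What is new is their use to determine the donor suppression, its combination with timing, and the resulting instanton sensitivity. No events have been simulated for this work: the yields follow from those of Ref. [7] and the formulae below.

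In section 2 we recall the signal, and in section 3 we collect the input yields. The background is derived in section 4 and the results are given in section 5. Section 6 concludes.

## 2 The QCD instanton

An instanton of size $\rho$ mediates the process

$$
g+g\to n_g\,g+\sum_{f=1}^{N_f}(q_{Rf}+\bar q_{Lf}),
\tag{1}
$$

where $N_f$ counts the flavours with $m_f<1/\rho$. The mass $M_{\rm inst}$ is the invariant mass of the incoming gluons. The amplitude contains the factor $\exp(-2\pi/\alpha_s)$, so the rate falls quickly with mass.

For a single tag, one gluon comes from the Pomeron and the proton loses a momentum fraction $0.02<\xi<0.05$. At $\sqrt s=14$ TeV the cross-sections used in Ref. [7] are 1004.6 pb for $M_{\rm inst}>60$ GeV and 39.6 pb for $M_{\rm inst}>100$ GeV. We keep this signal model, so that the comparison concerns only the treatment of pile-up.

## 3 Input event yields

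For a proton with $p_z<0$, the central cuts of Ref. [7] for $M_{\rm inst}>60$ GeV are

$$
N_{\rm tr05}>25,\qquad N_{\rm tr20}=0,\qquad \sum E_T^{\rm fwcalo}<5\ {\rm GeV},\qquad \xi^{\rm calo}<0.025 .
\tag{2}
$$

The first two variables count primary-vertex tracks in $0<\eta<2$ with $p_T$ above 0.5 and 2.0 GeV. The third is the calorimeter transverse energy in $2.5<\eta<4.9$, and $\xi^{\rm calo}=\sum E_Te^{-\eta}/\sqrt s$. For $M_{\rm inst}>100$ GeV the track cuts become $N_{\rm tr05}>30$ and no track above 2.5 GeV. The calorimeter variables receive contributions from every collision in the crossing.

The backgrounds are non-diffractive (ND) and single-diffractive (SD) dijets. Let $F_a(\mu)$, $a={\rm ND},{\rm SD}$, be their cross-sections after the central cuts, with pile-up but without a proton requirement, summed over both orientations. We write $F=F_{\rm ND}+F_{\rm SD}$.

A dijet event has its own proton in the acceptance with probability $p_{\rm SD}=0.043$ or $p_{\rm ND}=1.5\times10^{-4}$. For a minimum-bias collision the probability is $P=0.0048$ per side. For an integrated luminosity $\mathcal L$, the background yields of Ref. [7] are

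$$
N_a=\mathcal L\,p_aF_a\quad(\mu=0),\qquad
N_a=\mathcal L\,P_{\rm comb}F_a\quad(\mu>0),\qquad
P_{\rm comb}=1-(1-P)^\mu .
\tag{3}
$$

They are listed in Table 1 together with the signal yields $N_I$.

For $\mu>0$, Eq. (3) leaves out the dijets tagged by their own proton. This is visible in the table. Between $\mu=0$ and 1 the SD entry drops from 3.5 to 0.2, while the signal drops by about two. Inverting Eq. (3) shows that $F_{\rm SD}$ and $F_{\rm ND}$ also drop by just a factor of two.

We therefore define two backgrounds,

$$
B_{\rm own}=\mathcal L\sum_a p_aF_a ,\qquad B_0=\mu P\mathcal L F .
\tag{4}
$$

The first restores the missing term, using the factorisation of the proton cut adopted in Ref. [7]. The second agrees within 1% with the published combinatorial background.

**Table 1.** Yields from Table 1 of Ref. [7], and the backgrounds obtained from Eqs. (3) and (4).

| $M_{\rm inst}$ [GeV] | $(\mu,\mathcal L\,[{\rm fb}^{-1}])$ | $N_I$ | $N_{\rm ND}$ | $N_{\rm SD}$ | $B_{\rm own}$ | $B_0$ |
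|---|---|---|---|---|---|---|
| > 60 | (0, 0.1) | 19.0 | 0.4 | 3.5 | 3.9 | 0 |
| | (1, 0.1) | 8.7 | 6.5 | 0.2 | 1.99 | 6.70 |
| | (2, 1) | 52.2 | 58.1 | 2.5 | 12.1 | 60.7 |
| | (5, 10) | 56.2 | 205.6 | 13.3 | 25.4 | 221.0 |
| > 100 | (0, 0.1) | 5.8 | 0.2 | 3.5 | 3.7 | 0 |
| | (1, 0.1) | 3.2 | 4.7 | 0.2 | 1.94 | 4.90 |
| | (2, 1) | 15.4 | 55.3 | 2.2 | 10.7 | 57.6 |
| | (5, 10) | 23.8 | 137.1 | 7.6 | 14.6 | 146.1 |

## 4 Search strategy

### 4.1 Combinatorial background

Let $x$ denote one pile-up collision, including its particles, position and time, and let $\nu(dx)$ be its probability distribution. A crossing contains a Poisson number $n$ of independent collisions $x_1,\dots,x_n$, with mean $\mu$.

Let $\chi(h;x_1,\dots,x_n)\in[0,1]$ be the probability that a dijet event $h$ passes the central cuts in their presence. We assume only that $\chi$ is symmetric in the $x_i$. In particular, merged vertices and migrations across the cuts in either direction are allowed. Then

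$$
F(\mu)=e^{-\mu}\sum_{n\ge0}\frac{\mu^n}{n!}f_n,\qquad
f_n=\int d\sigma(h)\int\prod_{i=1}^n\nu(dx_i)\;\chi(h;x_1,\dots,x_n).
\tag{5}
$$

We also need the same cross-section when one specified collision $x$ is added to the usual pile-up:

$$
F^+(x;\mu)=\int d\sigma(h)\,\big\langle\chi(h;x,x_1,\dots,x_n)\big\rangle .
\tag{6}
$$

The brackets denote the average over $n$ and the $x_i$.

Put $d(x)=1$ if $x$ is a donor and $d(x)=0$ otherwise, so that $\int d(x)\,\nu(dx)=P$. A crossing with a fake tag contains at least one donor. Hence

$$
B_{\rm fake}\le\mathcal L\int d\sigma(h)\,\Big\langle\chi\sum_{i=1}^n d(x_i)\Big\rangle .
\tag{7}
$$

The overcounting comes from crossings with several donors and is of relative order $\mu P$.

By symmetry the $n$ terms of the sum contribute equally, and $n\mu^n/n!=\mu\,\mu^{n-1}/(n-1)!$. After the donor is singled out, the other $n-1$ collisions therefore again follow a Poisson distribution with mean $\mu$. This is the Mecke identity [13], and it turns Eq. (7) into

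$$
B_{\rm fake}\le\mathcal L\mu\int\nu(dx)\,d(x)F^+(x;\mu)=r\,B_0,
\qquad
r\equiv\frac{\langle F^+\rangle_{\rm donor}}{F}.
\tag{8}
$$

Thus the donor comes in addition to the usual pile-up, and it has to pass the cuts too. The product $P_{\rm comb}F$ in Eq. (3) corresponds to $r=1$, that is, to a donor which leaves the central selection unaffected. This is reasonable for a hard inclusive selection, but not for the calorimeter vetoes in Eq. (2).

### 4.2 Sum rule for the donor factor

Since $0\le f_n\le\int d\sigma$, the series (5) can be differentiated term by term. We obtain

$$
F+\frac{dF}{d\mu}=e^{-\mu}\sum_{n\ge0}\frac{\mu^n}{n!}f_{n+1}=\int\nu(dx)\,F^+(x;\mu).
\tag{9}
$$

The right-hand side is the numerator of $r$ with the donor replaced by an average minimum-bias collision. Calling the corresponding ratio $r_{\rm MB}$, we have the exact sum rule

$$
r_{\rm MB}(\mu)=1+\frac{d\ln F}{d\mu}.
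\tag{10}
$$

Its average over an interval $\mu_1<\mu<\mu_2$ is

$$
\bar r_{\rm MB}=1-\frac{1}{\mu_2-\mu_1}\ln\frac{F(\mu_1)}{F(\mu_2)}.
\tag{11}
$$

For $M_{\rm inst}>60$ GeV, Table 1 gives $F=13.96$, 6.33 and 0.921 pb at $\mu=1$, 2 and 5. For $M_{\rm inst}>100$ GeV the values are 10.21, 6.00 and 0.609 pb. Over $1<\mu<5$ we find

$$
\bar r_{\rm MB}=0.32\quad(M_{\rm inst}>60\ {\rm GeV}),\qquad
\bar r_{\rm MB}=0.30\quad(M_{\rm inst}>100\ {\rm GeV}).
\tag{12}
$$

The subintervals $1<\mu<2$ and $2<\mu<5$ give 0.21 and 0.36 for the first selection, and 0.47 and 0.24 for the second. There is no common trend, and we adopt the constant value $r_{\rm MB}=1/3$. It includes all effects of an extra collision that are present in the simulation of Ref. [7], among them the addition of tracks to the primary vertex.

To pass from $r_{\rm MB}$ to $r$ we need physical input. A diffractive donor with $0.02<\xi<0.05$ creates a system of mass $\sqrt{\xi s}=2.0$–3.1 TeV. Its rapidity gap extends $\ln(1/\xi)=3.0$–3.9 units from the beam rapidity of 9.6. The gap therefore ends at $|y|=5.7$–6.6, outside the calorimeter, and the dissociated system covers the whole central detector.

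With a factorising Pomeron pole, particle distributions far from the ends of such a system do not depend on the colliding objects [14]. In this approximation $r=r_{\rm MB}$.

This last equality is not a theorem, and corrections of both signs are expected. The particle density is lower at 2–3 TeV than at 14 TeV, and some donors come from central diffraction or low-mass excitations. These effects raise $r$. On the other hand, $r_{\rm MB}$ already counts the many minimum-bias events that leave the detector empty, and the $\xi$ window selects against these.

To cover the unfavourable case, suppose that only a fraction $\alpha$ of donors resemble minimum-bias collisions and that the rest are completely invisible. Then

$$
r=\alpha\,r_{\rm MB}+(1-\alpha)=1-\tfrac23\alpha .
\tag{13}
$$

We use $r=1/3$ as the reference value and also give results up to $r=1$.

### 4.3 Time matching

Consider a proton moving towards negative $z$ from a collision at $(z,t)$. After the fixed flight time is subtracted, it reaches the FPD at $t_p=t+z/c$. If the position $z_v$ and time $t_v$ of the primary vertex are measured, we can require [12]

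$$
|\Delta|<w,\qquad \Delta=t_p-t_v-z_v/c .
\tag{14}
$$

We make three assumptions:

- Collision times are independent Gaussians of width $\tau$, uncorrelated with the positions and final states.
- The central cuts do not use timing.
- The measurement errors are Gaussian and independent of the collision times and final states, with combined width $\sigma_\Delta$.

When the proton comes from the primary vertex, $\Delta$ is just the measurement error. The signal and $B_{\rm own}$ then have the same efficiency,

$$
\epsilon={\rm erf}\big(w/\sqrt2\,\sigma_\Delta\big).
\tag{15}
$$

For a donor, $\Delta=(t_d-t_h)+R$, where $t_d$ and $t_h$ are the donor and dijet collision times. The term $R$ contains the difference of the positions and the measurement errors. Fix all final states, positions and errors, which fixes both $R$ and $\chi$. The difference $t_d-t_h$ is still Gaussian with variance $2\tau^2$, so its density is at most $1/(2\sqrt\pi\,\tau)$. The probability to pass Eq. (14) is therefore at most

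$$
f=\frac{w}{\sqrt\pi\,\tau}.
\tag{16}
$$

This bound is weaker than the average rejection of Ref. [12], because it does not use the spread in $z$. Its advantage is that it holds for each configuration separately. It can be inserted under the average in Eq. (7), whatever the correlation between the donor's position and the central selection.

The two suppression factors consequently multiply. Using $S\ge\epsilon N_I$, we arrive at

$$
B\le\epsilon B_{\rm own}+f\,r\,B_0,\qquad
\boxed{\ \frac SB\ \ge\ \frac{N_I}{B_{\rm own}+(f/\epsilon)\,r\,B_0}\ }
\tag{17}
$$

Without timing one sets $\epsilon=f=1$. Since timing does not distinguish the signal from $B_{\rm own}$, the ratio $N_I/B_{\rm own}$ is the ceiling for this method with the given central cuts.

For the numerical results we take a proton time resolution of 20 ps, twice the Run 4 value quoted in Ref. [7]. For the vertex we take 10 ps. This needs nine of the 26 or more selected tracks to be timed with 30 ps precision, the resolution foreseen for the CMS timing layer [15]. The error on $z_v/c$ is negligible, so $\sigma_\Delta=22.4$ ps.

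The collision time spread is 180–200 ps [15], and we use $\tau=180$ ps. The window $w=1.645\,\sigma_\Delta=36.8$ ps then gives

$$
\epsilon=0.90,\qquad f=0.115 .
\tag{18}
$$

## 5 Results

### 5.1 Single tag

We quote the median significance of a counting experiment with known background [16],

$$
Z=\sqrt{2\big[(S+B)\ln(1+S/B)-S\big]} .
\tag{19}
$$

It increases with $S$ and decreases with $B$, so Eq. (17) also bounds $Z$ from below. The results are given in Table 2.

**Table 2.** S/B, with $Z$ in brackets. The column "Published" uses the yields of Ref. [7] as they stand. All later columns include $B_{\rm own}$.

| $M_{\rm inst}$ [GeV] | $(\mu,\mathcal L\,[{\rm fb}^{-1}])$ | Published | No timing, $r=1$ | No timing, $r=1/3$ | Timing, $r=1$ | Timing, $r=1/3$ | Ceiling |
|---|---|---|---|---|---|---|---|
| > 60 | (1, 0.1) | 1.30 (2.9) | 1.00 (2.6) | 2.06 (3.4) | 3.05 (3.7) | **3.81** (3.9) | 4.36 |
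| | (2, 1) | 0.86 (6.0) | 0.72 (5.5) | 1.61 (7.6) | 2.62 (8.5) | **3.54** (9.4) | 4.30 |
| | (5, 10) | 0.26 (3.7) | 0.23 (3.5) | 0.57 (5.2) | 1.05 (6.4) | **1.62** (7.5) | 2.22 |
| > 100 | (1, 0.1) | 0.65 (1.3) | 0.47 (1.1) | 0.90 (1.5) | 1.25 (1.6) | **1.49** (1.7) | 1.65 |
| | (2, 1) | 0.27 (1.9) | 0.23 (1.8) | 0.51 (2.6) | 0.85 (3.1) | **1.17** (3.5) | 1.43 |
| | (5, 10) | 0.16 (1.9) | 0.15 (1.8) | 0.38 (2.8) | 0.71 (3.5) | **1.14** (4.3) | 1.63 |

Restoring $B_{\rm own}$ lowers the only published ratio above unity from 1.30 to 1.00. The gains that follow are nevertheless measured against the higher, published values.

Timing alone improves S/B by factors of 1.9–4.3. This column treats the donor exactly as Ref. [7] does and is independent of section 4.2. The donor factor alone gives an improvement of 1.4–2.3, with no new detector and no loss of signal.

Together they give factors of 2.3–6.9 and reach 70–90% of the ceiling. S/B then exceeds unity at all six points, and this remains true for $r<0.49$. At $\mu=2$ and $M_{\rm inst}>60$ GeV, the luminosity needed for $Z=5$ falls from 0.70 to 0.28 fb$^{-1}$.

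### 5.2 Recorded data

Central timing will only be available in Run 4, but the donor factor applies to existing data. Table 3 uses the 13 and 13.6 TeV samples with $\mu\ge2$ listed in Ref. [8].

For $\mu=3$ we interpolate each cross-section as $F_a(3)=F_a(2)^{2/3}F_a(5)^{1/3}$. This gives 24.8 fb for the signal, $F_{\rm SD}=156$ fb and $F_{\rm ND}=3.17$ pb. For independent samples the values of $Z^2$ add.

**Table 3.** Yields and significances for $M_{\rm inst}>60$ GeV, without timing.

| Sample | $(\mu,\mathcal L\,[{\rm fb}^{-1}])$ | $N_I$ | $B_{\rm own}$ | $B_0$ | $Z$, $r=1$ | $Z$, $r=3/4$ | $Z$, $r=1/2$ | $Z$, $r=1/3$ |
|---|---|---|---|---|---|---|---|---|
| ATLAS | (2, 0.15) | 7.8 | 1.8 | 9.1 | 2.1 | 2.4 | 2.7 | 2.9 |
| ATLAS | (3, 1.2) | 29.8 | 8.6 | 57.5 | 3.4 | 3.8 | 4.4 | 4.9 |
| CMS | (3, 0.2) | 5.0 | 1.4 | 9.6 | 1.4 | 1.6 | 1.8 | 2.0 |
| CMS | (5, 2) | 11.2 | 5.1 | 44.2 | 1.5 | 1.7 | 2.0 | 2.3 |
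| Combined | | | | | 4.6 | 5.1 | 5.8 | **6.5** |

For $r=1/3$, S/B at $\mu=3$ rises from 0.45 to 1.07, and the ATLAS samples alone give $5.7\sigma$. The combination stays above $5\sigma$ up to $r=3/4$. By Eq. (13), it is enough that three donors in eight resemble a minimum-bias collision, even if all the others are invisible.

The table uses the 14 TeV rates and the detector model of Ref. [7] for both experiments. It also assumes that the FPDs were inserted and that the events were triggered throughout these runs, which the experiments would have to confirm.

### 5.3 Systematic studies

The numerical results inherit the uncertainties of Ref. [7], above all those of the instanton cross-section and of the dijet model. The significances are purely statistical. At $\mu=3$, $B_{\rm own}$ would have to be underestimated by a factor of 4.5 to imitate the whole signal.

The input samples are also finite. Their quoted sizes imply weights of about 0.8 fb per signal event ($M_{\rm inst}>60$ GeV) and 29 fb per ND event, after summing both orientations. The statistical error on the signal is then about 12% at $\mu=2$, 15% at $\mu=3$ and 40% at $\mu=5$. The error on each value in Eq. (12) is about 0.05. The entries 0.2 in Table 1 carry a rounding error of up to 25%.

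Ratios close to unity, and significances close to five, should be read with these errors in mind. The signal normalisation cancels in the improvement factors for S/B.

The approximation $r\simeq r_{\rm MB}$ can be removed by a measurement. Equation (8) prescribes it: overlay a complete proton-tagged collision on a loosely selected untagged sample, and reapply the cuts.

It is not enough to mix in the proton alone. That procedure sets $r=1$ and overestimates the background by $(1-r)B_0$. For the larger ATLAS sample and $r=1/3$ the excess is 38 events, so subtracting it would erase the expected signal of 30.

### 5.4 Double tag

We do not obtain a viable double-tagged search. For $M_{\rm inst}>100$ GeV the single-tag signal in Table 1 falls from 58 fb at $\mu=0$ to 2.4 fb at $\mu=5$, roughly as $e^{-0.64\mu}$. The double-tag cross-section is about 80 times smaller [7].

Extrapolating this fall to $\mu=20$ leaves of order $10^{-4}$ events in 60 fb$^{-1}$. This is only an estimate, but it indicates that rejecting fake protons cannot suffice there. The calorimeter vetoes themselves would have to be replaced.

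### 5.5 Potential improvements

A veto on additional vertices [10] should reduce $r$ further. It was considered too costly in Ref. [7], but its cost is bounded. A crossing with no pile-up always survives it, neglecting split vertices, and such crossings occur with probability $e^{-\mu}$.

For $M_{\rm inst}>60$ GeV at least 7.0, 25.7 and 12.8 signal events therefore remain at the three working points. These are 80%, 49% and 23% of the yields in Table 1. The vetoed events can be kept as a second category.

The proton time also retains some use without a vertex time. Let $\sigma_p$ be its resolution and $\sigma_z$ the length of the luminous region. The variable $t_p-z_v/c$ has variance $\tau^2+\sigma_p^2$ for a genuine tag. For a donor whose position does not affect the selection, the variance is $\tau^2+\sigma_p^2+2\sigma_z^2/c^2$. For head-on bunches, where $\sigma_z=c\tau$, the two differ by a factor close to three. Neither of these improvements is included in the tables.

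## 6 Conclusions

We have recalculated the pile-up background to the single-tagged instanton search. The result, Eq. (17), contains a genuinely tagged background which was missing from the published yields at non-zero pile-up. It also contains two factors which suppress the combinatorial background.

The timing factor is bounded from the collision time spread and the detector resolutions. By itself it improves the published S/B by 1.9–4.3. The donor factor needs no new detector. Its minimum-bias value is fixed by an exact sum rule and is about 1/3 for the existing selection. Applying this value to real donors is a Regge approximation which can be tested directly.

With both factors, S/B improves by 2.3–6.9 and its central value exceeds unity up to $\mu=5$ in both mass regions. With the donor factor alone, luminosities equal to those recorded in Runs 2 and 3 give an expected statistical significance of $6.5\sigma$ for $M_{\rm inst}>60$ GeV, within the signal and dijet models of Ref. [7].

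## References

1. A. A. Belavin, A. M. Polyakov, A. S. Schwartz and Y. S. Tyupkin, Phys. Lett. B 59 (1975) 85.
2. G. 't Hooft, Phys. Rev. D 14 (1976) 3432.
3. V. V. Khoze, F. Krauss and M. Schott, JHEP 04 (2020) 201, arXiv:1911.09726.
4. S. Amoroso, D. Kar and M. Schott, Eur. Phys. J. C 81 (2021) 624, arXiv:2012.09120.
5. ATLAS Collaboration, *Search for the low-mass isotropic signature of QCD instantons in pp collisions at √s = 13 TeV using the ATLAS detector*, arXiv:2611.22092.
6. V. A. Khoze, V. V. Khoze, D. L. Milne and M. G. Ryskin, Phys. Rev. D 104 (2021) 054013, arXiv:2104.01861.
7. M. Tasevsky, V. A. Khoze, D. Milne and M. G. Ryskin, Eur. Phys. J. C 83 (2023) 35, arXiv:2208.14089.
8. M. Tasevsky, V. A. Khoze and M. G. Ryskin, *Follow-up comments to searches for QCD instantons via forward proton tagging*, arXiv:2609.15252.
9. M. G. Ryskin and V. A. Khoze, *Hunting for QCD Instantons*, arXiv:2606.10588.
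10. M. Trzebiński, R. Staszewski and J. Chwastowski, *On the Possibility of Measuring the Single-tagged Exclusive Jets at the LHC*, arXiv:1503.00699.
11. CMS and TOTEM Collaborations, *Measurement of single-diffractive dijet production in proton-proton collisions at √s = 8 TeV with the CMS and TOTEM experiments*, arXiv:2002.12146.
12. R. Staszewski and J. J. Chwastowski, *Timing detectors for forward physics*, arXiv:1903.03031.
13. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press (2017), chapters 4 and 19.
14. A. H. Mueller, Phys. Rev. D 2 (1970) 2963.
15. *CMS precision timing physics impact for the HL-LHC upgrade*, arXiv:1810.00860.
16. G. Cowan, K. Cranmer, E. Gross and O. Vitells, Eur. Phys. J. C 71 (2011) 1554, arXiv:1007.1727.
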